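\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Coverage and Submodular Maximization at Every Density:\\ Separation and Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximum coverage and monotone submodular maximization when the cardinality bound is a constant fraction $c$ of the ground set. [Filmus--Schwartz--Smal '24] separated the two problems at $c=1/2$, where coverage admits an approximation of $0.7533$ and submodular maximization admits nothing better than $3/4$.

We separate the two problems for every $0<c<1$, and improve $0.7533$ to $0.8$. We also determine the optimal ratio for submodular maximization at every $c$: it is $1-(1-c)^{1/c}$ for $c\le 1/2$, and $1-(1-c)/(1+2\sqrt{c(1-c)})$ for $c\ge 1/2$. This proves a conjecture of Filmus, Schwartz, and Smal for $c\le 1/2$ and refutes it for $1/2<c<1$.

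Finally, under the Unique Games Conjecture, we determine the optimal ratio for coverage at every sufficiently small $c$. For $c=1/s$ it equals $1-(1-1/s)^{s+1}$, whereas the optimal ratio for submodular maximization is $1-(1-1/s)^{s}$.
\end{abstract}

\section{Introduction}\label{sec:intro}
An instance of Maximum Coverage (MC) consists of sets $S_1,\dots,S_n$ over elements with weights $w_e\ge0$, together with an integer $k$. One has to pick $k$ of the sets so that their union is as heavy as possible. The weight of the union is a monotone submodular function of the chosen indices. Hence MC is a special case of the problem SM: maximize a nonnegative monotone submodular function $f\colon 2^{[n]}\to\mathbb{R}_+$, given by a value oracle, over sets of size at most $k$.

When $k$ is unrestricted, the best ratio for both problems is $1-1/e$ \cite{NWF78,NW78,F98}. Filmus, Schwartz, and Smal \cite{FSS24} initiated the study of the regime $k=cn$ for a constant $c$. They defined a function $\rho(c)$, recalled in \Cref{sec:prelim}, and proved that MC can be approximated within $\rho(c)$ while SM cannot be approximated better. They also showed that SM can be approximated within $1-(1-c)^{1/c}$, which equals $\rho(c)$ exactly when $1/c$ is an integer. Their main result is a $0.7533$-approximation for MC at $c=1/2$. Since $\rho(1/2)=3/4$, it separates the two problems.

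This left three issues open. The separation was proved at a single value of $c$; for $c>1/2$ there was numerical evidence conditional on a conjecture, and for $c<1/2$ the method did not apply. The optimal ratio for SM was unknown unless $1/c$ is an integer, and was conjectured to be $1-(1-c)^{1/c}$ throughout. The optimal ratio for MC was not known for any $c<1$. We settle the first two issues, and settle the third for small $c$.

\subsection{Our Results}\label{sec:results}
Throughout, $0<c<1$ is a rational constant and $k=cn$ is an integer. Algorithms may be randomized, and their guarantees hold in expectation. All our algorithms, including those for MC, need only a value oracle.

\paragraph{The Optimal Ratio for SM.}
Define
\[
\rho_{\mathrm{SM}}(c)\triangleq
\begin{cases}
1-(1-c)^{1/c} & \text{if } c\le 1/2,\\[2pt]
1-\dfrac{1-c}{1+2\sqrt{c(1-c)}} & \text{if } c\ge 1/2.
\end{cases}
\]
\begin{theorem}\label{thm:SM}
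For every $0<c<1$ there is a polynomial time algorithm for SM with $k=cn$ that achieves an approximation of $\rho_{\mathrm{SM}}(c)-o(1)$. For every $\eps>0$, achieving $\rho_{\mathrm{SM}}(c)+\eps$ requires exponentially many value queries.
\end{theorem}
The new parts are the hardness for $c<1/2$ and the approximation for $c>1/2$; the other two parts are in \cite{FSS24}. The conjecture of \cite{FSS24} is therefore true for $c\le1/2$ and false for $1/2<c<1$. For example, $\rho_{\mathrm{SM}}(3/4)\approx0.866$, while the conjectured value is about $0.843$.

\paragraph{Separating MC and SM.}
Since $\rho_{\mathrm{SM}}(c)\le\rho(c)$, the next theorem separates the two problems over the whole range, without any hypothesis.
\begin{theorem}\label{thm:sep}
For every $0<c<1$ there are $\eps_c>0$ and a polynomial time algorithm for MC with $k=cn$ that achieves an approximation of $\rho(c)+\eps_c$.
\end{theorem}
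\begin{theorem}\label{thm:half}
There is a polynomial time algorithm for MC with $k=n/2$ that achieves an approximation of $0.8$.
\end{theorem}

\paragraph{The Optimal Ratio for MC at Small Density.}
For $c\le1/2$, let $s=\lfloor1/c\rfloor$ and write $c=\theta/s+(1-\theta)/(s+1)$. Let $L(c)\in(0,1)$ be the unique solution of
\begin{equation}\label{eq:L}
\theta L^{1/(s+1)}+(1-\theta)L^{1/(s+2)}=1-c .
\end{equation}
In particular, $L(1/s)=(1-1/s)^{s+1}$.
\begin{theorem}\label{thm:small}
There is an absolute constant $c_0>0$ such that for every $c\le c_0$ and $\eps>0$, there is a polynomial time algorithm for MC with $k=cn$ that achieves an approximation of $1-L(c)-\eps$.
\end{theorem}
\begin{theorem}\label{thm:UG}
Assume the Unique Games Conjecture. For every $c\le1/2$ and $\eps>0$, it is NP-hard to approximate MC with $k=cn$ within $1-L(c)+\eps$. For $c=1/2$ it is NP-hard to approximate it within $0.8542$.
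\end{theorem}
Thus, as $c\to0$, the optimal ratios are
\[
1-\frac1e+\frac{c}{2e}+O(c^2)\ \text{ for SM}
\qquad\text{and}\qquad
1-\frac1e+\frac{3c}{2e}+O(c^2)\ \text{ for MC}.
\]
We do not determine the optimal ratio for MC when $c>c_0$, and we do not estimate $c_0$ or $\eps_c$.

\subsection{Our Techniques}\label{sec:techniques}
The hard instance for SM at $c=1/s$ is a single element covered by $s$ sets. Its multilinear extension, restricted to two groups of variables, is $1-(1-x)(1-y)^{s-1}$. This expression has diminishing returns for every \emph{real} $s\ge2$, which gives the hardness for $c\le1/2$. For $c>1/2$ we use the continuous double greedy algorithm of Buchbinder, Feldman, Naor, and Schwartz \cite{BFNS14}, designed for non-monotone objectives. Its analysis produces a multiple of $f([n])$. For monotone $f$ this term is worth exactly what is needed to match the known hardness.

For MC we use one semidefinite relaxation for elements of all frequencies. As in \cite{FSS24}, we mix its marginals with the uniform solution. We then perturb them using correlated Gaussians. Independent rounding is at its worst on an element that the relaxation always covers exactly once. The variables of such an element are negatively correlated, so the perturbation helps precisely there.

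For small $c$ the real obstacle is an element of $s+1$ sets that are chosen \emph{pairwise independently}, each with probability $1/s$, so that the element is always covered. We match this obstacle by using, with a small probability, a log-normal perturbation of large variance. The perturbation is calibrated so that its first order effect cancels the first order effect of moving the marginals. An entropy comparison handles the configurations far from the obstacle, and a second order expansion handles the nearby ones.

\subsection{Related Work}\label{sec:related}
The ratio $1-(1-c)^{1/c}$ comes from the measured continuous greedy algorithm \cite{FNS11}, and our oracle lower bound uses the hidden set method behind Vondr\'ak's symmetry gap \cite{V13}. Double greedy guarantees that retain the values of the empty set and of the ground set are known in the unconstrained setting \cite{MF22,Q22,BF24}. The algorithm of \Cref{sec:algSM} is essentially that of \cite{BFNS14}; our contribution there is to show that it is optimal for monotone functions when $c\ge1/2$.

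We control the size of a rounded solution by conditioning, following Raghavendra and Tan \cite{RT12} (see also \cite{BRS11,ABG16}). Rounding through a function of a Gaussian projection is due to Feige and Langberg \cite{FL06}. Austrin and Stankovi\'c \cite{AS19} proved hardness for MC in which every element lies in two sets. Our hardness for MC adapts the pairwise independence test of Austrin and Mossel \cite{AM09}. A proof of the Unique Games Conjecture \cite{K02} was recently announced \cite{O26}; we keep it as a hypothesis, used only in \Cref{thm:UG}.

\subsection{Paper Organization}\label{sec:organization}
\Cref{sec:algorithms} presents the algorithm for SM and our rounding framework for MC. \Cref{sec:hardness} completes the proof of \Cref{thm:SM} and proves \Cref{thm:UG}. \Cref{thm:sep,thm:half} are proved in \Cref{sec:separating}, and \Cref{thm:small} in \Cref{sec:small}.

\section{Preliminaries}\label{sec:prelim}
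The multilinear extension $F(z)$ of $f$ is the expected value of $f$ on a set that contains each $i$ independently with probability $z_i$. Given $z\in[0,1]^n$ with $\sum_i z_i=k$, randomized pipage rounding \cite{CCPV11} outputs a set of size $k$ whose expected value is at least $F(z)$. We write $\OPT=f(O)$, where $O$ is an optimal solution and $|O|=k$.

\begin{theorem}[\cite{FSS24}]\label{thm:FSS}
For every $0<c<1$ there are a number $\rho(c)$ and $\alpha^*\in(0,1)$ such that:
\begin{enumerate}[(1)]
\item $1-\rho(c)=\max_{m\in\mathbb{N}}\,(1-\alpha^*c-(1-\alpha^*)/m)^m$.
\item SM with $k=cn$ can be approximated within $1-(1-c)^{1/c}-o(1)$ in polynomial time, and approximating it within $\rho(c)+\eps$ requires exponentially many queries.
\item $\rho(c)\ge1-(1-c)^{1/c}$, with equality only if $1/c\in\mathbb{N}$. For $c\ge1/2$, $\rho(c)=1-(1-c)/(1+2\sqrt{c(1-c)})$.
\end{enumerate}
\end{theorem}

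In an instance of MC, discard the elements that lie in no set, and let $w_I$ be the weight of the elements that lie in exactly the sets indexed by $I$. Then $f([n])-f([n]\setminus J)=\sum_{\emptyset\ne I\subseteq J}w_I$. As observed in \cite{FSS24}, M\"obius inversion therefore recovers all $w_I$ with $|I|\le M$ from $n^{O(M)}$ queries. Our algorithms use no other information.

\begin{theorem}[\cite{ABG16}, see also \cite{BHZ24}]\label{thm:2SAT}
Weighted Max 2-SAT, under the constraint that exactly half of the variables are true, can be approximated within $0.94$ in polynomial time.
\end{theorem}

\begin{theorem}[\cite{M10}, as stated in \cite{AM09}]\label{thm:mossel}
Let $\nu$ be a pairwise independent distribution on $\Omega^m$ with full support and uniform marginals, where $\Omega$ is finite. For every $\eps>0$ there are $d,\tau>0$ such that the following holds for all $N$. If all degree-$d$ influences of $h\colon\Omega^N\to[0,1]$ are below $\tau$, then $|\E\prod_{j=1}^m h(\omega^j)-(\E h)^m|\le\eps$, where the columns $(\omega^1_r,\dots,\omega^m_r)$, $r\in[N]$, are independent samples from $\nu$.
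\end{theorem}

Finally, let $R$ be a correlation matrix. Let $\E_t$ denote expectation over a centered Gaussian vector $g$ with unit variances and covariances $tR_{ij}$ for $i\neq j$. We use the standard interpolation formula, valid when $h\in C^2$ and its derivatives grow at most exponentially:
\begin{equation}\label{eq:interp}
\frac{d}{dt}\,\E_t\,h(g)=\sum_{i<j}R_{ij}\,\E_t\,\partial_i\partial_jh(g).
\end{equation}

\section{Algorithms for MC and SM}\label{sec:algorithms}

\subsection{Algorithm for SM}\label{sec:algSM}
\begin{lemma}\label{lem:double}
SM with $k=cn$ can be approximated within $1-(1-c)/(1+2\sqrt{c(1-c)})-O(1/n)$ in polynomial time.
\end{lemma}
\begin{proof}
Let $p=\sqrt c/(\sqrt c+\sqrt{1-c})$ and $q=1-p$. Then $q^2k=p^2(n-k)$, and the claimed ratio is $1-q^2-O(1/n)$. Let $D=\max_if(\{i\})\le\OPT$; we may assume $D>0$. The first partial derivatives of $F$ lie in $[0,D]$, and the second ones lie in $[-D,0]$.

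Start with $x=\mathbf0$ and $y=\one$, and repeat the following $N=n^3$ times.
\begin{enumerate}[(1)]
\item By sampling, find $A_i\in(\partial_iF(x),\partial_iF(x)+D/n^2]$ and $B_i\in[\partial_iF(y)-D/n^2,\partial_iF(y))$ for all $i$. Since $x\le y$, we have $A_i>B_i$.
\item Let $r_i$ be $(A_i-\lambda)/(A_i-B_i)$ truncated to $[0,1]$, where $\lambda$ is chosen so that $\sum_ir_i=k$. Such a $\lambda$ exists since the sum is continuous and piecewise linear in $\lambda$, and ranges from $n$ to $0$.
\item Set $x\leftarrow x+r/N$ and $y\leftarrow y-(\one-r)/N$.
\end{enumerate}
Polynomially many samples make all estimates valid with probability $1-1/n$, and we assume that they are. At the end $x=y$ and $\sum_ix_i=k$, and we apply pipage rounding.

After $t$ steps let $o=x+(1-t/N)\one_O$, so that $x\le o\le y$. Consider the potential
\[
q^2F(x)+p^2F(y)+2pq\,F(o).
\]
Initially it is at least $(p^2+2pq)\OPT=(1-q^2)\OPT$, since $f([n])\ge\OPT$. At the end it equals $F(x)$. By Taylor's theorem, one step changes it by at least
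\[
\frac1N\sum_i\Bigl[q^2r_iA_i-p^2(1-r_i)B_i+2pq\,(r_i-\one_O(i))\,\partial_iF(o)\Bigr]-O\Bigl(\frac{D}{nN}\Bigr).
\]
It suffices to show that the sum is nonnegative. Subtracting $\lambda$ from every $A_i$, $B_i$ and $\partial_iF(o)$ does not change the sum, because $q^2k=p^2(n-k)$ and $\sum_ir_i=|O|$. Put $a_i=A_i-\lambda$ and $b_i=\lambda-B_i$. Since $B_i\le\partial_iF(o)\le A_i$, the $i$th term is now at least
\[
q^2r_ia_i+p^2(1-r_i)b_i-2pq\max\{(1-r_i)a_i,\;r_ib_i\}.
\]
If $a_i,b_i\ge0$, this equals $(qa_i-pb_i)^2/(a_i+b_i)$. If $b_i<0$, it equals $q^2a_i>0$. If $a_i<0$, it equals $p^2b_i>0$.
\end{proof}

\subsection{Gaussian Rounding for MC}\label{sec:algMC}
A \emph{configuration} is a distribution $\mu=(\mu_T)$ over the subsets $T\subseteq[m]$, for some $m\ge1$. It describes which of the $m$ sets containing an element are chosen. We write
\[
\xi=\mu_\emptyset,\quad y_i=\Pr[i\in T],\quad y_{ij}=\Pr[i,j\in T],\quad v_i=y_i(1-y_i),\quad C_{ij}=y_{ij}-y_iy_j .
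\]
The correlation matrix $R$ of $\mu$ has unit diagonal and off-diagonal entries $R_{ij}=C_{ij}/\sqrt{v_iv_j}$, taken to be $0$ if $v_iv_j=0$.

A \emph{rounding function} is an efficiently computable $\phi\colon[0,1]\times\mathbb{R}\to[a,1]$, for some $a>0$, such that for a standard Gaussian $g$ and some constants $\beta,K$,
\[
\E\,\phi(y,g)=z(y)\triangleq c+\beta(y-c)\qquad\text{and}\qquad\Var\phi(y,g)\le Ky(1-y).
\]
For a configuration $\mu$ define
\[
P(t)\triangleq\E_t\prod_{i=1}^m\bigl(1-\phi(y_i,g_i)\bigr).
\]
Thus $P(0)=\prod_i(1-z(y_i))$ is the probability that independent rounding misses the element, and $P(1)$ is the probability that correlated rounding misses it.

\begin{lemma}\label{lem:framework}
Let $\phi$ be a rounding function and let $\eta,r\in[0,1]$. Suppose that every configuration satisfies
\[
1-(1-\eta)P(0)-\eta P(1)\ge r(1-\xi).
\]
Then for every $\eps>0$, MC with $k=cn$ can be approximated within $r-\eps$ in polynomial time.
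\end{lemma}
\begin{proof}
Choose $M\geq2$ with $(1-a)^M\le\eps/2$, and a large constant $\ell$. Call an element \emph{light} if it lies in at most $M$ sets. Optimize over pseudo-distributions of degree $2(M+\ell+1)$ on $\{0,1\}^n$ that satisfy $\sum_ix_i=k$ (the Lasserre hierarchy). The objective is the pseudo-expected weight of covered light elements, plus the entire weight of the other elements. The optimum is at least $\OPT$. Numerical errors, here and in evaluating $\phi$, are absorbed in $\eps$.

Pick $j\in\{0,\dots,\ell-1\}$ uniformly. Repeat $j$ times: pick a uniformly random variable, sample its value, and condition on it. This preserves the objective in expectation. The result has marginals $y_i$ that sum to $k$ and a positive semidefinite covariance matrix $C$, and it induces a configuration on every light element. Conditioning on $x_{i'}$ decreases $v_i$ in expectation by $C_{ii'}^2/v_{i'}\ge4C_{ii'}^2$. Since $0\le v_i\le1/4$, telescoping gives
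\[
\E\,\frac1{n^2}\sum_{i,i'}C_{ii'}^2\le\frac1{16\ell}.
\]

With probability $\eta$ draw $g\in\mathbb{R}^n$ from the Gaussian distribution with the correlation matrix of $C$, and otherwise draw it with independent coordinates. Put each $i$ in $X$ independently with probability $\phi(y_i,g_i)$. The hypothesis applies to the light elements, and every other element is covered with probability at least $1-\eps/2$. Hence $\E f(X)\ge(r-\eps/2)\OPT$.

Fix the conditioning and the choice between the two distributions. Then $\E|X|=\sum_iz(y_i)=k$. By the Hermite expansion, the covariance of $\phi(y_i,g_i)$ and $\phi(y_{i'},g_{i'})$ is at most $|R_{ii'}|$ times the product of their standard deviations, hence at most $K|C_{ii'}|$. So $\Var|X|\le n+K\sum_{i\ne i'}|C_{ii'}|$, and altogether
\[
\E\max\{|X|-k,0\}=O(\sqrt n+n\ell^{-1/4}).
\]
If $|X|>k$, output a uniformly random subset of $X$ of size $k$. This loses at most $f([n])(|X|-k)/k$ in expectation. A random solution shows that $f([n])\le\OPT/c$, so the loss is at most $\eps\OPT/2$ when $\ell$ and $n$ are large. Small instances are solved by enumeration.
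\end{proof}

\section{Hardness for SM and MC}\label{sec:hardness}

\subsection{Value Oracle Hardness for SM}\label{sec:hardSM}
\begin{proof}[Proof of \Cref{thm:SM}]
By \Cref{thm:FSS} and \Cref{lem:double}, only the hardness for $c\le1/2$ remains. Let $s=1/c\ge2$, which need not be an integer, and let $\delta>0$ be small. Define $H\colon[0,1]^2\to[0,1]$ by
\[
H(x,y)\triangleq
\begin{cases}
1-(1-cx-(1-c)y)^s & \text{if } x\le y+\delta,\\
1-(1-x+(1-c)\delta)\,(1-y-c\delta)^{s-1} & \text{if } x\ge y+\delta.
\end{cases}
\]
Write $u=cx+(1-c)y$. The gradients of the two pieces are
\[
\bigl((1-u)^{s-1},\ (s-1)(1-u)^{s-1}\bigr)
\quad\text{and}\quad
\bigl((1-y-c\delta)^{s-1},\ (s-1)(1-x+(1-c)\delta)(1-y-c\delta)^{s-2}\bigr).
\]
On the line $x=y+\delta$ we have $u=y+c\delta=x-(1-c)\delta$, so the values and the gradients agree there. Since $s\ge2$, both partial derivatives are nonnegative and nonincreasing in both variables. Consequently, for every $O\subseteq[n]$ of size $k$, the function
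\[
f_O(S)\triangleq H\Bigl(\frac{|S\cap O|}{k},\frac{|S\setminus O|}{n-k}\Bigr)
\]
is monotone and submodular. Moreover, $f_O(O)=H(1,0)\ge1-\delta$.

Choose $O$ uniformly at random, and let $f_0(S)=1-(1-|S|/n)^s$. For a fixed $S$, we have $f_O(S)=f_0(S)$ unless $|S\cap O|/k-|S|/n>(1-c)\delta$. By Hoeffding's inequality for sampling without replacement, this has probability at most $\exp(-2k(1-c)^2\delta^2)$.

Consider an algorithm making $Q$ queries, and run it on $f_0$. Except with probability $(Q+1)e^{-\Omega(n)}$, the functions $f_O$ and $f_0$ agree on all its queries and on its output. In that case the run on $f_O$ is identical, and the output has value at most $1-(1-c)^{1/c}$. Taking $\delta$ small in terms of $\eps$ completes the proof.
\end{proof}

\subsection{Unique Games Hardness for MC}\label{sec:hardMC}
A \emph{type} is a pair $(y,m)$ that equals either $(1,1)$ or $(1/s,s+1)$ for an integer $s\ge2$.

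\begin{lemma}\label{lem:block}
For every type $(y,m)$ and $\eps>0$ there is a reduction from Unique Games to MC instances of total weight $1$ with the following properties. In the YES case, some $y$ fraction of the sets covers weight at least $1-\eps$. In the NO case, for every $t$, every $t$ fraction of the sets covers weight at most $1-(1-t)^m+\eps$.
\end{lemma}
\begin{proof}
For the type $(1,1)$ take one set containing one element. Otherwise let $\Omega=\{0,\dots,s-1\}$, and sample a vector in $\Omega^{m}$ as follows. With probability $1/s^2$ it is all zero. Otherwise one uniformly random coordinate is zero, and the rest are independent uniform nonzero symbols. Each coordinate is zero with probability $1/s$, and each pair with probability $1/s^2$. So the distribution is pairwise independent with uniform marginals. Let $\nu$ be its mixture with the uniform distribution, the latter taken with probability $\eps/2$.

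Take a Unique Games instance in the standard biregular form, with sides $A,B$, label set $[N]$, and permutations $\pi_{uv}$ mapping labels of $v\in B$ to labels of $u\in A$. Its value is either at least $1-\gamma$ or at most $\gamma$. The sets are indexed by $B\times\Omega^N$. To sample an element, choose $u\in A$ uniformly, independent random neighbors $v_1,\dots,v_m$ of $u$, and strings $\omega^1,\dots,\omega^m$ as in \Cref{thm:mossel}. The element belongs to the sets $(v_j,\omega^j\circ\pi_{uv_j})$, and its weight is its probability.

In the YES case choose the sets $(v,\omega)$ in which $\omega$ is zero at the label of $v$. They form a $1/s$ fraction and cover weight at least $1-\eps/2-m\gamma$.

In the NO case let $h_v(\omega)$ indicate that $(v,\omega)$ is not chosen, and let $h_u(\omega)=\E_{v\sim u}h_v(\omega\circ\pi_{uv})$. The uncovered weight is $\E_u\E\prod_jh_u(\omega^j)$, and $\E_u\E h_u=1-t$. Take $d,\tau$ from \Cref{thm:mossel} with error $\eps/2$. Suppose that for an $\eps/2$ fraction of the vertices $u$, the function $h_u$ has a coordinate of degree-$d$ influence at least $\tau$. We decode as in \cite{KKMO07}. By convexity, for a $\tau/2$ fraction of the neighbors $v$ of such a $u$, the matching coordinate has influence at least $\tau/2$ in $h_v$. Each $h_v$ has at most $2d/\tau$ such coordinates, so choosing among them at random satisfies an $\eps\tau^2/(8d)$ fraction of the constraints. This is impossible for small $\gamma$. Hence the uncovered weight is at least $\E_u(\E h_u)^m-\eps\ge(1-t)^m-\eps$.
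\end{proof}

\begin{proof}[Proof of \Cref{thm:UG}]
Let $(y_1,m_1),(y_2,m_2)$ be types, let $\theta_1,\theta_2\ge0$ be rationals summing to $1$, and suppose that
\[
\textstyle\sum_j\theta_jy_j=c\qquad\text{and}\qquad\sum_j\theta_jL^{1/m_j}=1-c .
\]
Apply \Cref{lem:block} to the same game with both types. Take disjoint copies so that a $\theta_j$ fraction of all sets has type $j$. Give type $j$ total weight $w_j\propto\theta_jL^{1/m_j}/m_j$, split evenly among its copies, with $w_1+w_2=1$.

In the YES case, $cn$ sets cover weight $1-\eps$. In the NO case, let a solution take a $t_j$ fraction of the sets of type $j$, so that $\sum_j\theta_jt_j\le c$. By concavity, it covers at most
\[
\eps+\sum_jw_j\bigl(1-(1-t_j)^{m_j}\bigr)\le\eps+1-L+\sum_jw_jm_jL^{1-1/m_j}\bigl(t_j-1+L^{1/m_j}\bigr)\le\eps+1-L .
\]
The last step holds because $w_jm_jL^{1-1/m_j}$ is proportional to $\theta_j$.

The types $(1/s,s+1)$ and $(1/(s+1),s+2)$ give $L=L(c)$. For $c=1/2$ use $(1,1)$ and $(1/3,4)$ in proportions $1/4$ and $3/4$. Then $L=((\sqrt5-1)/2)^4$ and $1-L<0.8542$.
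\end{proof}

\section{Separating MC and SM}\label{sec:separating}

\subsection{Separation for Every \texorpdfstring{$c$}{c}}
\begin{proof}[Proof of \Cref{thm:sep}]
Write $\rho=\rho(c)$ and take $\alpha^*$ from \Cref{thm:FSS}. We apply \Cref{lem:framework} with $\eta=1$ and
\[
\phi(y,g)=\alpha c+(1-\alpha)y+\kappa\sqrt{y(1-y)}\,\operatorname{sign}(g).
\]
For $\alpha^*/2\le\alpha\le\alpha^*$ and $0<\kappa\le\alpha^*\min\{c,1-c\}/2$, this is a rounding function with $a=\alpha^*c/4$. Fix $M\ge2$ with $(1-a)^M<1-\rho$. Configurations with $m>M$ then have ratio at least $1-(1-a)^M>\rho$.

The configurations with $2\le m\le M$ form a compact set. Take first $\alpha=\alpha^*$. Expanding the product and using $\E[\operatorname{sign}(g_i)\operatorname{sign}(g_j)]=\frac2\pi\arcsin R_{ij}$, we get, uniformly on this set,
\[
P(1)=P(0)+\kappa^2D(\mu)+O(\kappa^3),\qquad
D(\mu)\triangleq\frac2\pi\sum_{i<j}\sqrt{v_iv_j}\,\arcsin(R_{ij})\prod_{l\ne i,j}(1-z(y_l)).
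\]
The function $D$ is continuous, and so is $G(\mu)\triangleq1-P(0)-\rho(1-\xi)$.

Let $h(Y)=1-(1-\alpha^*c-(1-\alpha^*)Y/m)^m$. It is concave and strictly increasing on $[0,m]$, with $h(0)>0$ and $h(1)\ge\rho$. By the AM-GM inequality and the union bound,
\[
\textstyle 1-P(0)\ge h\bigl(\sum_iy_i\bigr)\ge h(1-\xi)\ge\rho(1-\xi).
\]
So $G\ge0$, and equality forces $\xi=0$ and $y_i=1/m$ for all $i$. In that case $\mu$ is uniform on the singletons, $R_{ij}=-1/(m-1)$, and $D(\mu)<0$. By compactness there is $\theta>0$ such that every $\mu$ in our set has $G(\mu)\ge\theta$ or $D(\mu)\le-\theta$. Hence for a small enough $\kappa$,
\[
1-P(1)\ge\rho(1-\xi)+\theta\kappa^2/2\qquad\text{whenever }2\le m\le M .
\]

Fix this $\kappa$, and decrease $\alpha$ slightly below $\alpha^*$, so that the last inequality still holds with $\theta\kappa^2/4$. For $m=1$ we now have $1-P(1)=z(y_1)\ge(1-\alpha(1-c))(1-\xi)$, and $1-\alpha(1-c)>1-\alpha^*(1-c)\ge\rho$. Thus the hypothesis of \Cref{lem:framework} holds with some $r>\rho$.
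\end{proof}

\subsection{Improved Approximation for \texorpdfstring{$c=1/2$}{c = 1/2}}
We use the same semidefinite algorithm as \cite{FSS24}, but apply it to elements of several frequencies, and smooth its output.

\begin{proof}[Proof of \Cref{thm:half}]
Suppose that the element $e$ lies in $m_e$ sets, $j_e$ of which are in $O$. We combine two algorithms.

\emph{First algorithm.} Let $U_m(j)=(0.8475-0.695\,j/m)^m$. Minimize the convex function
\[
\sum_{e\colon m_e\le8}w_e\,U_{m_e}\Bigl(\sum_{i\colon e\in S_i}y_i\Bigr)
\]
over $y\in[0,1]^n$ with $\sum_iy_i=n/2$, and apply pipage rounding to $z_i=0.1525+0.695y_i$. By the AM-GM inequality and the feasibility of $\one_O$, the expected uncovered weight is at most
\[
\sum_{e\colon m_e\le8}w_eU_{m_e}(j_e)+0.8475^9\sum_{e\colon m_e\ge9}w_e ,
\]
up to an arbitrarily small optimization error.

\emph{Second algorithm.} For $m\le8$ take $A,B,C,D$ from \Cref{tab:half}, and let
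\[
Q_m(j)=A\binom{m-j}2+B\binom j2+C(m-j)+D,\qquad\overline Q_m=(A+B)\binom m2+Cm+D .
\]
Direct substitution shows that $Q_m(j)\ge0.82^{m-j}\,0.18^{j}$ for $j=0,\dots,m$.

For each $e$ with $m_e\le8$, create the following clauses over the sets containing $e$: the clauses $x_i\vee x_{i'}$ of weight $Aw_e$ and $\bar x_i\vee\bar x_{i'}$ of weight $Bw_e$ for each pair, and the clause $x_i\vee x_i$ of weight $Cw_e$ for each set. An assignment that picks $j$ of these sets satisfies weight $w_e(\overline Q_{m_e}-Q_{m_e}(j))$. Run \Cref{thm:2SAT}. Let $z_i=0.82$ if $x_i$ is true and $z_i=0.18$ otherwise, and apply pipage rounding. Comparing the assignment with $\one_O$, the expected uncovered weight is at most
\[
\sum_{e\colon m_e\le8}w_eV_{m_e}(j_e)+0.82^9\sum_{e\colon m_e\ge9}w_e,\qquad V_m(j)\triangleq0.94\,Q_m(j)+0.06\,\overline Q_m .
\]

\begin{table}[ht]
\centering
\begin{tabular}{c|cccr|cc}
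$m$&$A$&$B$&$C$&$D$&$Z_m(1)$&$Z_m(m)$\\\hline
1&0&0&0.64&$0.18$&0.1993&0.1993\\
2&0.4096&0&0.1152&$0.0324$&0.1997&0.0571\\
3&0.21&0.105&0&$-0.078$&0.1928&0.1962\\
4&0.099&0.064&0&$-0.141$&0.1996&0.1980\\
5&0.054&0.04&0&$-0.169$&0.1881&0.1871\\
6&0.03&0.02&0&$-0.145$&0.1738&0.1293\\
7&0&0&0.036&$0.001$&0.1937&0.0115\\
8&0&0&0&$0.205$&0.1781&0.1456
\end{tabular}
\caption{The coefficients of $Q_m$. The last two columns are rounded up.}\label{tab:half}
\end{table}

Run the first algorithm with probability $0.29$ and the second with probability $0.71$, and let $Z_m=0.29\,U_m+0.71\,V_m$. This function is convex in $j$, so the table gives $Z_m(j)\le0.1997$ for $1\le j\le m$. Also $Z_m(0)\le1$, since $\overline Q_m\le1$. Finally, $0.29\cdot0.8475^9+0.71\cdot0.82^9<0.19$. Hence the expected covered weight is at least $0.8\,\OPT$.
\end{proof}

\section{Optimal Algorithm for MC when \texorpdfstring{$c$}{c} is Small}\label{sec:small}
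In this section $O(\cdot)$ and $\Omega(\cdot)$ hide absolute constants, and $O_\sigma(\cdot)$ hides constants that depend only on a parameter $\sigma$. We first fix a large $\sigma$, then a small $y_*>0$, and then let $c\to0$. We set $\eta\triangleq2/\sigma^2$ and $L=L(c)$.

\subsection{The Rounding Function}
The sequence $(1-1/s)^{s+1}$ is increasing, so \eqref{eq:L} places $L$ between $L(1/s)$ and $L(1/(s+1))$. Thus $L=e^{-1}(1-3c/2+O(c^2))$.

The function $\zeta(y)=1-L^{y/(1+y)}$ is strictly concave. Let $z(y)=a+\beta y$ be the line that meets it at $1/(s+1)$ and at $1/s$. By \eqref{eq:L}, $z(c)=c$. By concavity, $z\ge\zeta$ outside the interval between these two points, and $a>\zeta(0)=0$. By the mean value theorem $\beta=1-O(c)$, and $\beta=1-a/c<1$. Put $\lambda(y)\triangleq-\ln(1-z(y))$. Since $\zeta(1/(m-1))=1-L^{1/m}$,
\begin{equation}\label{eq:line}
-m\,\lambda\bigl(1/(m-1)\bigr)\le\ln L\qquad\text{for every integer }m\ge2 .
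\end{equation}

For $y=0$ and for $y>y_*$, let $\phi(y,g)=z(y)$. For $0<y\le y_*$, let
\[
1-\phi(y,g)\triangleq(1-a)\exp\bigl(-\kappa\,e^{\tau g-\tau^2/2}\bigr),
\]
where $\kappa,\tau>0$ depend on $y$ and are chosen so that
\begin{equation}\label{eq:calib}
\E\,\phi(y,g)=z(y)\qquad\text{and}\qquad\E\,\partial_g\phi(y,g)=\sigma y\sqrt{\beta(1-z(y))}.
\end{equation}
This is possible. For each $\tau\in[\sigma/2,2\sigma]$, the first equation determines $\kappa=\frac{\beta y}{1-a}(1+O_\sigma(y))$, continuously in $\tau$. The left side of the second equation is then $\tau\beta y(1+O_\sigma(y))$. The intermediate value theorem gives a solution, which can be found by bisection, with
\begin{equation}\label{eq:params}
\tau=\sigma+O_\sigma(y+c),\qquad\kappa=y\,(1+O_\sigma(y+c)).
\end{equation}
Since $\phi\ge a$ and $\Var\phi(y,g)=O_\sigma(y^2)$, this is a rounding function.

Call a configuration \emph{violating} if
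\begin{equation}\label{eq:viol}
P(0)+\eta\,(P(1)-P(0))>L+(1-L)\xi .
\end{equation}
By \Cref{lem:framework}, it suffices to show that no configuration is violating when $c$ is small. Suppose otherwise, and fix a sequence of violating configurations with $c\to0$. All limits and $o(\cdot)$ terms below refer to this sequence.

We use the notation
\[
Y=\sum_iy_i,\qquad\|y\|^2=\sum_iy_i^2,\qquad\delta=\sum_{|T|\ge2}\mu_T(|T|-1)=Y-1+\xi .
\]
An index $i$ is \emph{active} if $0<y_i\le y_*$. For an active index let $V_i=\kappa_ie^{\tau_ig_i-\tau_i^2/2}$, and for the others let $V_i=0$ and $\tau_i=\sigma$. Then $P(t)=\E_te^{-W}$, where $W\triangleq-\sum_i\ln(1-\phi(y_i,g_i))$ is a nonnegative constant plus $\sum_iV_i$. By H\"older's inequality, for any indices $i_1,\dots,i_r$ with $r\le4$, not necessarily distinct,
\begin{equation}\label{eq:moments}
\E_t[V_{i_1}\cdots V_{i_r}]=O_\sigma(y_{i_1}\cdots y_{i_r}).
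\end{equation}

\subsection{Violating Configurations are Nearly Tight}
\begin{lemma}\label{lem:global}
If $\sigma$ is large enough and $y_*$ is small enough, then $\Gamma\triangleq\xi+\delta+am+\|y\|^2\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1: independent rounding.} Let $\Lambda=-\ln P(0)=\sum_i\lambda(y_i)$. From $-\ln(1-z)\ge z+z^2/2$ we get
\begin{equation}\label{eq:Lambda}
\Lambda\ge am+\beta(1-\xi+\delta)+\beta^2\|y\|^2/2 .
\end{equation}
Since $P(1)\le1$, \eqref{eq:viol} implies $(1-\eta)(1-e^{-\Lambda})<(1-L)(1-\xi)$. This gives $\Lambda\le1+O(\eta)$. It also gives $\xi=O(\eta)$, because $\Lambda\ge\beta(1-\xi)$ and $(1-e^{-x})/x$ has derivative at most $-1/4$ on $(0,1]$. Hence $\Gamma=O(\eta)$ by \eqref{eq:Lambda}. In particular $Y\le2$, all $z(y_i)$ are at most $1/2$, and $|\Lambda-1|=O(\Gamma)+o(1)$. Therefore
\begin{equation}\label{eq:P0}
P(0)\le e^{-1}\bigl(1+\xi-\delta-am-\|y\|^2/2\bigr)+O(\Gamma^2)+o(1).
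\end{equation}

\emph{Step 2: an entropy bound.} Define $\Phi$ on $[0,\infty)$ by
\[
\Phi(1)=e^{-1},\qquad\Phi'(1)=-e^{-1},\qquad\Phi''(w)=\min\{1,1/(ew)\}.
\]
Let $D=\E_1\Phi(W)-\E_0\Phi(W)$. Let $\nu$ be the sum of $y_i^2$ over the active indices, so $\nu\le\min\{2y_*,\|y\|^2\}$. For active $i\ne j$ we have $\partial_i\partial_j\Phi(W)=\tau_i\tau_jV_iV_j\Phi''(W)$ and $R_{ij}\tau_i\tau_j\le\frac12y_{ij}(\tau_i^2/v_i+\tau_j^2/v_j)$. So \eqref{eq:interp} gives
\[
D\le\frac12\int_0^1\sum_{|T|\ge2}\mu_TI_T\,dt,\qquad I_T\triangleq\sum_{i\ne j}\frac{\tau_i^2}{v_i}\,\E_t[V_iV_j\Phi''(W)],
\]
where $I_T$ sums over ordered pairs of active indices in $T$.

We bound $I_T$ in two ways. Using $\Phi''(W)\sum_jV_j\le1/e$ and \eqref{eq:params},
\[
I_T\le\frac1e\sum_i\frac{\tau_i^2\kappa_i}{v_i}\le(|T|-1)\Bigl(\frac{\sigma^2}e+o(1)\Bigr)+O_\sigma(1).
\]
Using $\Phi''\le1$, \eqref{eq:moments} and the Cauchy--Schwarz inequality, $I_T=O_\sigma\bigl((|T|-1)\sqrt{|T|\nu}\bigr)$. If $|T|\nu$ is below a suitable constant depending on $\sigma$, the second bound is at most $(|T|-1)\sigma^2/e$. Otherwise the term $O_\sigma(1)$ in the first bound is $O_\sigma((|T|-1)\nu)$. Summing over $T$,
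\begin{equation}\label{eq:D}
\eta D\le\delta/e+O_\sigma(\delta\nu)+o(1).
\end{equation}

\emph{Step 3: from $\Phi$ to $e^{-w}$.} Let $h(w)=\Phi(w)-(2-w)/e$ and $d(w)=\Phi(w)-e^{-w}$. Since $\Phi''(w)\ge e^{-w}$, both are convex, and both are positive except at $w=1$. Near $1$ we have $h\sim(w-1)^2/(2e)$ and $d\sim(w-1)^4/(24e)$. As $w\to\infty$, both are asymptotic to $(w\ln w)/e$. Hence $d=O((w-1)^4)$ and $d=\Omega(\min\{h,h^2\})$. The latter implies $d\ge\eps h-O(\eps^2)$ for every $\eps\ge0$ below an absolute constant.

As $\E_1W=\E_0W$, we have $\E_1h(W)\ge\E_1h(W)-\E_0h(W)=D$. So
\[
P(1)-P(0)=D-\E_1d(W)+\E_0d(W)\le(1-\eps)D+O(\eps^2)+\E_0d(W).
\]
Under $\E_0$ the $V_i$ are independent. Thus $W$ has mean $\Lambda+O_\sigma(\nu)$ and fourth central moment $O_\sigma(\nu^2)$, and $\E_0d(W)=O(\Gamma^4)+O_\sigma(\nu^2)+o(1)$. Take $\eps$ to be a small absolute constant times $\delta/\eta$, which is allowed since $\delta=O(\eta)$. By \eqref{eq:D},
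\[
\eta\,(P(1)-P(0))\le\delta/e-\Omega(\delta^2/\eta)+O(\Gamma^2)+O_\sigma(\delta\nu+\nu^2)+o(1).
\]
Add \eqref{eq:P0}, and compare with \eqref{eq:viol}. Since $L\to1/e$ and $1-1/e>1/e$, we obtain
\[
\Omega\bigl(\xi+am+\|y\|^2+\delta^2/\eta\bigr)\le O(\Gamma^2)+O_\sigma(\sqrt{y_*})\,(\delta^2+\|y\|^2)+o(1).
\]
Now $\Gamma^2=O(\delta^2)+O(\eta)(\xi+am+\|y\|^2)$. So for small $\eta$, and then small $y_*$, the left side absorbs all terms on the right except $o(1)$. Hence $\Gamma\to0$.
\end{proof}

\subsection{Nearly Tight Configurations}
By \Cref{lem:global}, $Y\to1$, $\max_iy_i\to0$, and $m\to\infty$. In particular, every index with $y_i>0$ is eventually active. Define
\[
\gamma(y)\triangleq\sqrt{\frac{2y\lambda'(y)}{1-y}},\qquad\gamma_i=\gamma(y_i)=\sqrt{2y_i}\,(1+o(1)).
\]
Let $u$ be the unit vector in the direction of $(\gamma_i)_i$, and let $\theta_T$ be the angle between $u$ and $\one_T$. With $\bar y=Y/m$, put
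\[
b=(m-1)\bar y-1,\qquad S_1=\sum_{|T|\ge2}\mu_T(|T|-1)\sin^2\theta_T,\qquad S_2=\sum_i(y_i-\bar y)^2,
\]
and $\Sigma=b^2+\xi+S_1+S_2$. Then $\Sigma\to0$. This quantity measures the distance from the pairwise independent configuration with marginals $1/(m-1)$, and all errors below are small compared with it.

\begin{lemma}\label{lem:first}
$P(0)+\eta P'(0)\le L+e^{-1}\bigl(2b^2+\xi-S_1-S_2/4\bigr)+o(\Sigma)$.
\end{lemma}
\begin{proof}
By \eqref{eq:interp} and \eqref{eq:calib}, and since $\lambda'=\beta/(1-z)$, we have exactly $\eta P'(0)=P(0)\sum_{i<j}\gamma_i\gamma_jC_{ij}$. Therefore
\begin{equation}\label{eq:exp}
P(0)+\eta P'(0)\le\exp\Bigl(-\sum_i\lambda(y_i)+\sum_{i<j}\gamma_i\gamma_j(y_{ij}-y_iy_j)\Bigr).
\end{equation}
Let $G=\frac12\sum_i\gamma_i^2=1+o(1)$. By the Cauchy--Schwarz inequality,
\[
\sum_{i<j\in T}\gamma_i\gamma_j\le\frac12\Bigl(1-\frac1{|T|}\Bigr)\Bigl(\sum_{i\in T}\gamma_i\Bigr)^2=G\,(|T|-1)\cos^2\theta_T .
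\]
Hence $\sum_{i<j}\gamma_i\gamma_jy_{ij}\le G(\delta-S_1)$. As $\delta=Y-1+\xi$, the exponent in \eqref{eq:exp} is at most $\Psi+G(\xi-S_1)$, where
\[
\Psi\triangleq\sum_i\chi(y_i)-\frac12\Bigl(\sum_iy_i\gamma(y_i)\Bigr)^2,\qquad
\chi(y)\triangleq-\lambda(y)+\frac{Y-1+y^2}2\,\gamma(y)^2 .
\]
On $[0,\max_iy_i]$ we have $\chi''=-1+o(1)$. Also, $y\gamma(y)=\sqrt{2\beta}\,y^{3/2}(1-z(y))^{-1/2}(1-y)^{-1/2}$ is convex, being a product of nonnegative increasing convex functions. So replacing every $y_i$ by $\bar y$ increases $\Psi$ by at least $S_2/4$. Using $m\bar y-1-(m-1)\bar y^2=b(1-\bar y)$, this gives
\[
\Psi\le-m\lambda(\bar y)+mb\,\bar y\lambda'(\bar y)-S_2/4 .
\]
Let $t=1/(m-1)$, so that $\bar y-t=tb$. By convexity, $\lambda(\bar y)\ge\lambda(t)+tb\lambda'(t)$. The derivative of $y\lambda'(y)$ is $1+o(1)$ between $t$ and $\bar y$. So by \eqref{eq:line},
\[
\Psi+S_2/4\le-m\lambda(t)+mb\bigl(\bar y\lambda'(\bar y)-t\lambda'(t)\bigr)\le\ln L+2b^2 .
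\]
The lemma follows from \eqref{eq:exp}, since $\Sigma\to0$ and $L\to1/e$.
\end{proof}

For a symmetric matrix $A$, let $\|A\|_y^2=\sum_{i\ne j}y_iy_jA_{ij}^2$. Let $J$ be the all-ones matrix.

\begin{lemma}\label{lem:structure}
$\|R-bJ\|_y=o(\sqrt\Sigma)$.
\end{lemma}
\begin{proof}
Write $\approx$ when two matrices (in Frobenius norm) or two numbers differ by $o(\sqrt\Sigma)$. Sums over $T$ are restricted to $|T|\ge2$. Off the diagonal, $C$ agrees with $\sum_T\mu_T\one_T\one_T^\top-yy^\top$. Recall that unit vectors $w,u$ at angle $\theta$ satisfy $\|ww^\top-uu^\top\|_F=\sqrt2\sin\theta$.

First, $\sum_T\mu_T|T|\sin\theta_T\le2\sqrt{\delta S_1}$ by the Cauchy--Schwarz inequality. Hence
\[
\sum_T\mu_T\one_T\one_T^\top\approx N\,uu^\top,\qquad N\triangleq\sum_T\mu_T|T| .
\]

Second, $\|yy^\top-\bar y^2J\|_F\le2\|y\|\sqrt{S_2}$. Moreover,
\[
|\gamma_i-\gamma(\bar y)|\le\frac{|\gamma_i^2-\gamma(\bar y)^2|}{\gamma(\bar y)}=O(\sqrt m\,|y_i-\bar y|),
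\]
so the angle between $u$ and $\one$ has sine $O(\sqrt{mS_2})$. As $m\bar y^2=O(1/m)$, we get $yy^\top\approx m\bar y^2\,uu^\top$.

Third, substituting $\delta=Y-1+\xi$ gives the identity
\[
N-m\bar y^2=\frac{(m-Y)\,b+m\xi}{m-1}+\sum_T\mu_T\,\frac{m-|T|}{m-1}.
\]
The first term is $\approx b$. For the second, note that $u_i^2=y_i(1+o(1))$ and $\sum_{i\notin T}u_i^2\le\sin^2\theta_T$. Thus
\[
(m-|T|)\,\bar y=\sum_{i\notin T}y_i+\sum_{i\in T}(y_i-\bar y)\le2\sin^2\theta_T+\sqrt{|T|S_2},
\]
and the second term is $O(S_1+\delta\sqrt{S_2})\approx0$.

Altogether, off the diagonal, $C\approx b\,uu^\top\approx(b\sqrt{v_iv_j})_{i,j}$. This proves the lemma, because $\sqrt{y_iy_j}\,(R_{ij}-b)=(1+o(1))(C_{ij}-b\sqrt{v_iv_j})$.
\end{proof}

\begin{lemma}\label{lem:second}
$P''(t)=-\dfrac{\sigma^4}{4e}\,b^2+o(\Sigma)$, uniformly in $t\in[0,1]$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:interp} twice gives $P''(t)=\mathcal B(R,R)$, where
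\[
\mathcal B(A,A')\triangleq\sum_{i<j}\sum_{i'<j'}A_{ij}A'_{i'j'}\,\E_t\,\partial_i\partial_j\partial_{i'}\partial_{j'}e^{-W}.
\]
An index that occurs once multiplies $e^{-W}$ by $-\tau_iV_i$. An index that occurs twice multiplies it by $\tau_i^2(V_i^2-V_i)$. By \eqref{eq:moments}, each expectation is $O_\sigma$ of the product of the $y_i$ over the distinct indices. Split the sum according to whether the two pairs share zero, one or two indices. The Cauchy--Schwarz inequality and $Y\le2$ bound each part by $O_\sigma(\|A\|_y\|A'\|_y)$. Hence, by \Cref{lem:structure},
\[
P''(t)=b^2\,\mathcal B(J,J)+o(\Sigma).
\]

To evaluate $\mathcal B(J,J)$, recall that $\tau_i=\sigma+o(1)$, and that $W=\sum_iV_i+o(1)$ since $am\to0$. By \eqref{eq:moments}, monomials containing some $V_i^2$ contribute $O_\sigma(\|y\|^2)=o(1)$ in total. The three parts therefore give
\[
\mathcal B(J,J)=\sigma^4\,\E_t\Bigl[e^{-W}\Bigl(\tfrac14W^4-W^3+\tfrac12W^2\Bigr)\Bigr]+o(1).
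\]
For $i\neq j$, the covariance of $V_i$ and $V_j$ is $\kappa_i\kappa_j(e^{t\tau_i\tau_jR_{ij}}-1)$. So $\Var W=O_\sigma(\|y\|^2+\|R\|_y)\to0$, while $\E_tW\to1$. The integrand is a bounded continuous function of $W\ge0$, and so $\mathcal B(J,J)\to-\sigma^4/(4e)$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:small}]
Choose $\sigma^2\ge12$ and $y_*$ as in \Cref{lem:global}. We have $P(1)-P(0)=P'(0)+\int_0^1(1-t)P''(t)\,dt$ and $\eta=2/\sigma^2$. So \Cref{lem:first,lem:second} give
\[
P(0)+\eta\,(P(1)-P(0))-L-(1-L)\xi\le-\frac1e\Bigl[\Bigl(\frac{\sigma^2}4-2\Bigr)b^2+(e-2)\xi+S_1+\frac{S_2}4\Bigr]+o(\Sigma).
\]
The right side is eventually nonpositive, contradicting \eqref{eq:viol}. Hence there is $c_0>0$ such that no configuration is violating for $c\le c_0$. \Cref{lem:framework}, with $r=1-L$, completes the proof.
\end{proof}

\section{Open Questions}\label{sec:open}
\paragraph{How large is $c_0$?} At $c=1/2$ the ratio $1-L(c)=7/8$ is not attainable, by \Cref{thm:UG}, because elements that lie in a single set become an obstacle. Is $1-L(c)$ optimal for all $c\le1/4$?

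\paragraph{What is the optimal ratio for MC at $c=1/2$?} Under the Unique Games Conjecture it lies between $0.8$ and $0.8542$. Our upper bound uses only pairwise independence. For MAX SAT the analogous bound of $7/8$ was recently shown not to be attainable \cite{BHPZ26}, and the same may happen here.

\end{document}
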